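# AN EXACT COLE–HOPF IDENTITY AND THE COEFFICIENTS OF THE CONTINUOUS EQUATION IN A COMPETITIVE GROWTH MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ballistic deposition (probability $p$) competing with surface relaxation (probability $1-p$), when each particle inspects one neighboring column. We show that the mean of $\sum_x e^{\theta h_x}$, with $\theta=\ln[(1-p)/(1-2p)]$, grows at an exactly known rate. From this we prove that the growth velocity in $d+1$ dimensions is $(e^\theta-1)/\theta$ up to $O(p^{d+1})$. As $d\to\infty$ this formula becomes exact up to a transition at $p_c\approx0.349$. We also prove that, for small $p$, the slope-dependent part of the velocity is linear in $p$, with an amplitude fixed by the downhill current of the relaxation process. In continuum terms, $\lambda=p\nu$ to leading order. For the usual two-neighbor rules in $1+1$ dimensions we prove a linear law at slopes larger than 2. No regularization of the growth rules is used.

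---

Surfaces grown by deposition are usually described at large scales by the Kardar–Parisi–Zhang (KPZ) equation [1,2],

$$
\partial_t h=F+\nu\nabla^2h+\lambda(\nabla h)^2+\eta ,\tag{1}
$$

where $\eta$ is a white noise of strength $D$. Its coefficients can be read directly from a lattice model. A surface held at mean slope $m$ advances with velocity $v(m)\simeq v(0)+\lambda|m|^2$ [3]. A rule that conserves volume carries a downhill current $j(m)\simeq\nu m$ [4]. At weak coupling, a substrate of side $L$ lowers the velocity by $\lambda D/(2\nu L^d)$ [5].

In a competitive growth model the coefficients depend on the probability $p$ with which two rules are mixed. Pellegrini and Jullien [6] mixed ballistic deposition (BD) with random deposition with surface relaxation (RDSR) [7], and found numerical evidence of a transition above $1+1$ dimensions. For this BD/RDSR model Chame and Aarão Reis [8] measured $\lambda\sim p^{2.1}$. Muraca, Braunstein and Buceta [9] then argued that the coefficients of every competitive model are quadratic in $p$ or $1-p$. Other powers were later found in other mixtures by Braunstein and Lam [10] and by Oliveira et al. [11]. For BD/RDSR itself, Silveira and Aarão Reis [12] predicted $\lambda\propto p$ and attributed the measured exponent to a crossover. Both Ref. [9] and Ref. [12] expand regularized step functions, whose expansion coefficients are not determined by the model. We know of no proof of either law, and of no closed form for the velocity.

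In this letter we obtain both kinds of result for a one-neighbor version of BD/RDSR, in every dimension. The velocity is given by Eqs. (11) and (13), and the linear law with its amplitude by Eqs. (19) and (20). Equation (21) concerns the rules of Ref. [9] themselves. The starting point is an exact identity that plays the role of Gärtner's transform for the exclusion process [13]. We use it with moment methods familiar from directed polymers [14], and with the combination of exponential potentials and edge expansion used by Peres, Talwar and Wieder [15] for two-choice allocation, which is our model at $p=0$. The transition is similar to the freezing of polymers on trees [14] and to the pushed–pulled transition of Burgers–FKPP fronts, where an exponential moment is also conserved [16]. Mean-field fronts with two-choice and synchronization updates are studied in Ref. [17].

We begin with the general treatment. The substrate is a connected graph with $N$ sites, all of degree $k$. The main case is the periodic lattice of side $L\ge3$, with $k=2d$ and $N=L^d$. Heights are integers, and particles arrive at each site at unit rate. A particle arriving at $x$ inspects a uniformly chosen neighbor $y$. With probability $p\in(0,1)$ it sticks ballistically, corners included:
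$$h_x\to\max(h_x,h_y)+1 .$$
With probability $1-p$ it relaxes, landing on $y$ if $h_y<h_x$ and on $x$ otherwise. Thus each bond is used at rate $2/k$, and a relaxing particle lands on its lower end, with a fair coin deciding ties. We call the generator $\mathcal L$.

On the lattice we impose a slope through $h_{x+Le_i}=h_x+Lm_i$, with $Lm\in\mathbb Z^d$, so that $\psi_x=h_x-m\cdot x$ is periodic. On other graphs $m=0$. For a bond $b=(x,y)$, with $y=x+e_i$ on the lattice, we write
$$\nabla f=f_y-f_x,\qquad z=\nabla h,\qquad s=\operatorname{sgn}z\in\{0,\pm1\},\qquad m_b=m_i .$$
The symbol $\sum'$ is the sum over bonds with weight $2/k$, so $\sum'1=N$.

The velocity is well defined. The range of $\psi$ grows by at most a constant per event. A fixed sequence of BD events, going twice around a closed walk through all sites, brings the range below a constant from any configuration. Hence its mean stays bounded, and the height differences have a stationary law with finite mean. The rules preserve the order between two surfaces, so all initial conditions give the same velocity. In the stationary law,

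$$
v=1+\frac{p}{2N}\,\mathbb E{\sum}'|z| .\tag{2}
$$

For real $\kappa\ne0$ let $Z_x=e^{\kappa\psi_x}$ and $S_\kappa=\sum_xZ_x$. Let $Z^\uparrow$ and $Z^\downarrow$ be the values at the higher and lower ends of a bond, and $\bar Z$ their mean. The contributions of a bond to $\mathcal LS_\kappa$ are

$$
\begin{aligned}
\text{RDSR:}&\quad(1-p)(e^\kappa-1)\big(\bar Z-\tfrac12s\nabla Z\big),\\
\text{BD:}&\quad p(e^\kappa-1)\bar Z+\tfrac p2e^\kappa Z^\downarrow\big(e^{\kappa|z|}-1\big).
\end{aligned}
$$

Since $Z^\downarrow e^{\kappa|z|}=Z^\uparrow e^{\kappa m_bs}$ and $Z^\uparrow-Z^\downarrow=s\nabla Z$, their sum gives

$$
\mathcal LS_\kappa=(e^\kappa-1)S_\kappa+\frac{\beta_\kappa}{2}{\sum}'s\nabla Z+\frac p2e^\kappa{\sum}'Z^\uparrow\big(e^{\kappa m_bs}-1\big),\tag{3}
$$

where $\beta_\kappa=1-p-(1-2p)e^\kappa$. For $p<1/2$ this coefficient has a zero, and at zero slope the equation closes:

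$$
\mathcal LS_\theta=c\,S_\theta,\qquad \theta=\ln\frac{1-p}{1-2p},\qquad c=e^\theta-1=\frac p{1-2p}.\tag{4}
$$

The cancellation occurs because relaxation involves the smaller of two weights and sticking involves the larger, while their sum is linear. The process $e^{-ct}S_\theta$ is a martingale. All its moments are finite, because the maximum height grows by at most one per event.

Upper bounds on the velocity follow at once. Write the effect of an event as $S_\kappa\to(1+\delta)S_\kappa$. The mean growth rate of $\ln S_\kappa$ is $\kappa v$, so in the stationary law

$$
\kappa v=\mathbb E\sum_{\rm events}\text{rate}\times\ln(1+\delta)\le\mathbb E\,\frac{\mathcal LS_\kappa}{S_\kappa}.\tag{5}
$$

Take $m=0$ and $\kappa=\theta$. The rates add up to $N$ and $\sum\text{rate}\times\delta=c$, so concavity of the logarithm gives

$$
v(0)\le\frac N\theta\ln\Big(1+\frac cN\Big)<v_*(p)\equiv\frac{e^\theta-1}{\theta}.\tag{6}
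$$

Next take $0<\kappa\le\theta$, with $\theta=\infty$ for $p\ge1/2$. Then $\beta_\kappa\ge0$ and $s\nabla Z\le2\bar Z$, so $v(0)\le p\varphi(\kappa)$, where $\varphi(\kappa)=(2e^\kappa-1)/\kappa$. This function decreases up to the root $\kappa_*\approx0.768$ of $2e^\kappa(1-\kappa)=1$, and increases afterwards. Also $p\varphi(\theta)=v_*$. Therefore

$$
v(0)\le V(p)\equiv\begin{cases}v_*(p),&p\le p_c,\\ 2e^{\kappa_*}p\approx4.311\,p,&p\ge p_c,\end{cases}\qquad p_c=\frac{e^{\kappa_*}-1}{2e^{\kappa_*}-1}\approx0.349 .\tag{7}
$$

The first coefficient we determine is the velocity of the flat surface, for which we need a lower bound. Let $m=0$, $p<1/2$, $Z=e^{\theta h}$ and $S=S_\theta$. For $1<q\le2$ define
$$T=\sum_xZ_x^q,\qquad G=\tfrac12{\sum}'|\nabla Z^q| .$$
Equation (3) at $\kappa=q\theta$ reads
$$(\mathcal L-qc)T=\alpha T-\gamma G,\qquad\alpha=e^{q\theta}-1-qc>0,\qquad\gamma=-\beta_{q\theta}>0 .$$
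Suppose that $n\ge1$ and $\Phi>\alpha/\gamma$ are such that every set $U$ of at most $n$ sites has at least $\Phi k|U|$ boundary bonds. The function $f=[Z^q-(S/n)^q]_+$ is supported on at most $n$ sites. Integrating over its level sets gives $G\ge\Phi\sum f$. Since $\min(Z,S/n)^q\le(S/n)^{q-1}Z$, we get

$$
T-G/\Phi\le n^{1-q}S^q .\tag{8}
$$

An event increases $S$ by $\Delta\le cZ^\uparrow$, except for BD at the lower end, where $\Delta=cZ^\uparrow+|\nabla Z|$. We use $(1+\delta)^q-1-q\delta\le\delta^q$ for $\delta\ge0$, together with $|\nabla Z|^q\le|\nabla Z^q|$ and Eq. (4). This yields

$$
(\mathcal L-qc)S^q\le\sum_{\rm events}\text{rate}\times\Delta^q\le4c^qT+2pG .\tag{9}
$$

Now set
$$A=\frac{4c^q+2p\Phi}{\gamma\Phi-\alpha},\qquad\Lambda=(4c^q+A\alpha)\,n^{1-q},\qquad Y=S^q+AT .$$
By Eqs. (8) and (9),
$$(\mathcal L-qc)Y\le(4c^q+A\alpha)(T-G/\Phi)\le\Lambda Y .$$
Because $T\le S^q$, the martingale $W_t=e^{-ct}S(t)/S(0)$ satisfies $\mathbb EW_\tau^q\le e(1+A)$ for every stopping time $\tau\le1/\Lambda$, whatever the initial surface.

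Let $\tau$ be the smaller of $1/\Lambda$ and the first time at which $W=1/2$. Since $W$ has no downward jumps, $W\ge1/2$ up to time $\tau$. From $\mathbb EW_\tau=1$ and Hölder's inequality, $\tau=1/\Lambda$ with probability at least
$$\rho=[2^qe(1+A)]^{-1/(q-1)} .$$
Restart the argument at time $\tau$, and repeat. The mean number of rounds begun by time $t$ is at most $(\Lambda t+1)/\rho$. In each round $\ln S-ct$ drops by at most $\ln2<1$. We conclude that

$$
v_*(p)-v(0)\le\frac{\Lambda}{\theta\rho}.\tag{10}
$$

We apply this bound to three families of substrates. On the $d$-dimensional lattice, take $q=2$, so that $\alpha=c^2$ and $\gamma=(1-p)c$. The choice $\Phi=2c/(1-p)$ gives $A\le8$, $\Lambda\le12c^2/n$ and $\rho\ge1/(36e)$. A set with $|U|\le N/2$ has at least $|U|^{1-1/d}$ boundary bonds [18]. We may therefore take $n=\min\{N/2,(2d\Phi)^{-d}\}$ when $p$ is small. With Eq. (6) we obtain, for $p\le p_0(d)$ and every $L\ge3$,

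$$
\frac{p}{3L^d}\le v_*(p)-v(0)\le C_d\,p\,\big(p^d+L^{-d}\big).\tag{11}
$$

In the limit of a large substrate, the velocity thus agrees through order $p^d$ with

$$
v_*(p)=\frac{p}{(1-2p)\ln\frac{1-p}{1-2p}}=1+\frac p2+\frac{11}{12}p^2+\frac{41}{24}p^3+\cdots .\tag{12}
$$

For $d\ge3$ this already excludes any quadratic polynomial.

On a sequence of expanders, a fixed $\Phi>0$ is valid with $n=N/2\to\infty$. Equation (10) with $q=2$ then gives $v(0)\to v_*(p)$ exactly, whenever $c<(1-p)\Phi$. For $p_c<p<1/2$, however, Eq. (7) keeps the velocity strictly below $v_*$. Since $v_*$ is analytic on $(0,1/2)$, no limiting velocity is analytic there, and the model has a phase transition.

On lattices of high dimension the transition can be located. We claim that, for every $p\in(0,1)$ and uniformly in $L\ge3$,

$$
\lim_{d\to\infty}v(0)=V(p).\tag{13}
$$

Let $p<p_c$. Since $\alpha-\gamma=pq\theta[\varphi(q\theta)-\varphi(\theta)]$, we can fix $q$ close to 1 and $\Phi$ with $\alpha/\gamma<\Phi<1$. A coordinate line that meets $U$ in $\ell$ sites contains at most $\ell\log_2\ell$ bonds internal to $U$. For $X$ uniform on $U$, the entropies obey $\sum_iH(X_i\mid X_l,\,l\ne i)\le H(X)$. Hence $U$ has at most $|U|\log_2|U|$ internal bonds, and we may take $n=2^{(1-\Phi)d}$. By Eq. (10), $v_*-v(0)$ is exponentially small in $d$.

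For $p\ge p_c$ we follow the influence of the highest site for a fixed time $t$, through BD events only. A site already reached gains at least one unit at rate $p$. It also passes its height plus one to a neighbor, at total rate $p$. This is a branching random walk until an event joins two reached sites. The number $n_t$ of reached sites is dominated by a Yule process, and such events have rate at most $pn_t^2/(2d)$. Their probability therefore vanishes as $d\to\infty$.

If a branching random walk has $\mathbb E\sum e^{\kappa X(t)}=e^{t\omega(\kappa)}$, its maximum divided by $t$ tends almost surely to $\inf_{\kappa>0}\omega(\kappa)/\kappa$ [19]. Here $\omega=p(2e^\kappa-1)$. We restart from the highest site after each period $t$, and let $d\to\infty$ and then $t\to\infty$. Fatou's lemma gives $\liminf v(0)\ge p\varphi(\kappa_*)$, which with Eq. (7) proves Eq. (13).

Above $p_c$ the same argument gives the slope dependence. For $m=(r,\dots,r)$ the offspring steps become $1\pm r$ with equal probabilities. For the upper bound, set $B_\pm=\frac p2(e^\kappa-1+e^{\kappa(1\pm r)})$. If $\beta_\kappa\ge pe^\kappa(1-e^{-\kappa|r|})$, the contribution of each bond to Eq. (3) is at most $B_+Z_y+B_-Z_x$, as one checks for $s=1,0,-1$. For $p>p_c$ this condition holds when $r$ is small and $\kappa$ is near $\kappa_*$. For such $r$,

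$$
\lim_{d\to\infty}v(m)=p\min_{\kappa>0}\frac{e^\kappa-1+e^\kappa\cosh\kappa r}{\kappa}=V(p)+\tfrac12\kappa_*e^{\kappa_*}p\,r^2+O(r^4).\tag{14}
$$

Since $|m|^2=dr^2$, this corresponds to $\lambda\approx0.828\,p/d$.

The second coefficient is the nonlinear one, at fixed $d$ and small $p$. We first need two facts about pure relaxation on $\mathbb Z^d$, whose generator we call $\mathcal L_0$. By a *state* we mean a stationary, translation-invariant law of the height differences with finite mean. Write $z_i$ and $s_i$ for the variables on the bond $(0,e_i)$.

The slope $u_i=\lim_{n\to\infty}(h_{ne_i}-h_0)/n$ exists almost surely and in $L^1$. It is unchanged by translations and by the dynamics, because both alter heights by amounts that are $o(n)$. Conditioning on $u$ thus gives *pure* states, in which the slope is deterministic. The downhill current of a pure state is $j_i=\mathbb Es_i/(2d)$. Repeated events on a bond produce a tie, so $|j_i|<1/(2d)$. The two facts are

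$$
\frac1d\sum_i\mathbb E\,s_i(z_i-u_i)=1\tag{15}
$$

for every pure state, and

$$
(u'-u'')\cdot(j'-j'')>0\tag{16}
$$

for any two pure states with $u'\ne u''$.

To prove Eq. (15), let $\psi=h-u\cdot x$ and $\mathcal E=\sum(\psi_x-\bar\psi)^2$. The sum runs over a cube of side $R$, and $\bar\psi$ is the mean over the cube. The jumps of $\mathcal E$ are integrable, so truncation and dominated convergence give $\mathbb E\mathcal L_0\mathcal E=0$. An interior bond in direction $i$ contributes, at rate $1/d$,
$$\psi_x+\psi_y-2\bar\psi-s(z-u_i)+1-R^{-d}.$$
The first three terms sum to a boundary contribution, because $\sum(\psi_x-\bar\psi)=0$. There are $O(R^{d-1})$ boundary terms, each of mean $o(R)$ by the ergodic theorem. Dividing by $R^d$ gives Eq. (15).

For Eq. (16), run two surfaces with the same bond clocks and coins. Time averaging gives a stationary, translation-invariant coupling of the two states [20]. Let $w=h'-h''$. On a given bond the two particles land on different ends with probability $|s'-s''|/2$, and only then does $w$ change. The computation above, applied to $w$, gives
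$$2(u'-u'')\cdot(j'-j'')=\frac1d\sum_i\mathbb E\,|s_i'-s_i''|\,\big(|\nabla_iw|-1\big).$$
The integrand is nonnegative, since $s'\ne s''$ forces $\nabla w\neq0$.

Suppose that the right side vanishes. Then almost surely no bond has both $s'\ne s''$ and $|\nabla w|\ge2$. By stationarity this remains true after any prescribed finite sequence of events on a finite segment. Each such event therefore either leaves $w$ unchanged or exchanges its two values on the bond.

Repeated events on one bond lead to $z'=0$, and there $\nabla w\ne0$ implies $s'\ne s''$. It follows that $|\nabla w|\le1$ on every bond. When $z'=0$ and $|\nabla w|=1$, one outcome of the coin exchanges the two values. We can thus permute the values of $w$ on a segment at will, so any two of them differ by at most one. Then $u'=u''$, which proves Eq. (16).

We now connect these states with the competitive model. Consider sequences with $\kappa\to0$, $p=O(|\kappa|)$ and $L\to\infty$, whose imposed slopes converge. We denote the limit also by $m$. Draw a stationary surface, and then a site $x$ with probability $\mu_x=Z_x/S_\kappa$. Let $Q$ be the law of the height differences seen from that site, and define
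$$\zeta_i=\frac{e^{\kappa(z_i-m_i)}-1}{\kappa},\qquad a=\frac1d\sum_iQ[s_i\zeta_i].$$
Because $\kappa\mu_x\zeta_i=\mu_{x+e_i}-\mu_x$, we have $Q[\zeta_i]=0$. Also $s_i\zeta_i\ge|\zeta_i|-C$, with $C$ depending only on a bound for $|m|$. Equations (3) and (5) become

$$
\kappa(v-1)\le\frac{\kappa^2}2+\frac{\kappa a}2\big[p-\kappa+O(\kappa^2)\big]+\frac p2e^\kappa\,\mathbb E{\sum}'\mu^\uparrow\big(e^{\kappa m_bs}-1\big)+O(|\kappa|^3).\tag{17}
$$

The term containing the sum is $O(p|\kappa|)$.

Assume that $a$ stays bounded, so that $Q|\zeta_i|$ is bounded too. A unit translation then changes $Q$ by $O(|\kappa|)$ in total variation. Moreover, $Q(|z_i-m_i|>M)\le C/\min(M,1/|\kappa|)$. Along a subsequence, $a$ converges and $Q$ tends to a translation-invariant law $P$, which has finite mean by Fatou's lemma.

The law $P$ is a state. To see this, take a bounded local function $f$ and apply stationarity to the $\mu$-average of its translates. An event changes $\mu$ by at most $2|\delta|$ in $\ell^1$. All the $\delta$ have the sign of $\kappa$, so
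$$\mathbb E\sum\text{rate}\times|\delta|=|\mathbb E[\mathcal LS_\kappa/S_\kappa]|=O(|\kappa|).$$
The BD events contribute $O(p)$ to $\mathcal Lf$. Hence $P[\mathcal L_0f]=0$, which implies stationarity for bounded rates of finite range [20].

Let $u$ be the possibly random slope under $P$, let $J$ be the current conditioned on $u$, and let $\bar J=\mathbb EJ$. Since $\mathbb E\sum'|\nabla\mu|=O(|\kappa|)$, the term containing the sum in Eq. (17) equals $p\kappa[m\cdot\bar J+o(1)]$. The functions $(s_i\pm1)\zeta_i$ are bounded below, and their $Q$-means equal that of $s_i\zeta_i$. Fatou's lemma for both signs, followed by Eq. (15), gives

$$
\lim a-1\ge g\equiv2\,\mathbb E[J\cdot(u-m)]+\frac1d\|\mathbb Eu-m\|_1 .\tag{18}
$$

A first use of this inequality shows that pure states exist at every slope. Take $\kappa>0$ and $p=\kappa^2$. Since $v\ge1$, Eq. (17) gives $a\le1+o(1)$, and so $g\le0$. On the other hand, with $(u',J')$ an independent copy of $(u,J)$,
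$$g=\mathbb E[(J-J')\cdot(u-u')]+\Big\{2\bar J\cdot(\mathbb Eu-m)+\frac1d\|\mathbb Eu-m\|_1\Big\}.$$
By Eq. (16), the first term is positive unless $u$ is deterministic. Since $|\bar J_i|<1/(2d)$, the second is positive unless $\mathbb Eu=m$. Thus $P$ is pure, with slope $m$.

Choose one pure state for each slope, and call its current $j(m)$. Averaging with the mirror image, we may take $j(0)=0$. For $m\neq0$, Eq. (16) shows that $t\mapsto m\cdot j(tm)$ is strictly increasing, and hence positive for $t>0$.

For the second use, fix $0<|\epsilon|<1$ and take $\kappa=Kp$ with $K=1+1/\epsilon$. Then $K$ has the sign of $\epsilon$, and $K(K-1)=K/\epsilon>0$. Equations (3) and (5) at $\kappa=\theta$ show that $(v-1)/p$ is bounded. Equation (17) then shows that $a$ is bounded, and it takes the form
$$K\Big[\frac{v-1}p-\frac12-m\cdot\bar J\Big]\le-\frac K{2\epsilon}(a-1)+o(1).$$
Put $j^*=j((1+\epsilon)m)$. Equation (16) and the bound $|j^*_i|\le1/(2d)$ give
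$$0\le2\,\mathbb E\big[(J-j^*)\cdot(u-(1+\epsilon)m)\big]\le g-2\epsilon\,m\cdot(\bar J-j^*).$$
Combining the last two displays with Eq. (18), we find
$$K\Big[\frac{v-1}p-\frac12-m\cdot j^*\Big]\le o(1).$$
Every subsequence has a further subsequence along which this holds. Also $v(0)=1+p/2+o(p)$ by Eq. (11). Using both signs of $\epsilon$, we have proved that for every $m$ and every $0<\epsilon<1$,

$$
m\cdot j\big((1-\epsilon)m\big)\le\liminf\frac{v(m)-v(0)}p\le\limsup\frac{v(m)-v(0)}p\le m\cdot j\big((1+\epsilon)m\big).\tag{19}
$$

Here $p\to0$ and $L\to\infty$ at arbitrary relative rates.

At every nonzero slope the lower bound is positive, so the excess velocity is of order $p$ and not $p^2$. A monotone function has at most countably many jumps. Apart from at most countably many slopes on each ray, we therefore have
$$v(m)-v(0)=p\;m\cdot j(m)+o(p).$$
With $j(m)\simeq\nu m$, where $\nu$ is the surface tension of pure relaxation, this is $\lambda=p\nu$.

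The finite-size correction used in Ref. [8] gives a second determination of this ratio, at zero slope. Fix the substrate and let $p\to0$. By Eqs. (2) and (6) the stationary laws are tight, and any limit is stationary for $\mathcal L_0$ with finite mean. On the whole graph, $\mathcal L_0\mathcal E=N-1-\sum'|z|$, so the limit satisfies $\mathbb E\sum'|z|=N-1$. (A bound of this kind is due to Olesker-Taylor, Sauerwald and Zanetti; see Ref. [21].) Fatou's lemma in Eq. (2) gives $v(0)\ge1+\frac p2(1-1/N)+o(p)$, and Eq. (6) gives the matching upper bound. Hence

$$
v_*(p)-v(0)=\frac p{2N}+o(p).\tag{20}
$$

Pure relaxation has $D=1$. Comparison with $\lambda D/(2\nu N)$ again yields $\lambda/\nu=p$.

We now turn to the rules used in Ref. [9], on a ring of $L\ge3$ sites. A BD event sets $h_x\to\max(h_x+1,h_{x-1},h_{x+1})$. A relaxing particle moves to a uniformly chosen strictly lower neighbor, if there is one. The exact cancellation is lost, but an inequality survives.

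For $\kappa>0$, put $\xi=e^{\kappa|m|}$ and $\Gamma_b=Z^\uparrow(1-e^{-\kappa|z|})$. Then
$$Z^\downarrow\le\xi(Z^\uparrow-\Gamma_b),\qquad Z^\downarrow(e^{\kappa|z|}-1)\le\xi\Gamma_b .$$
A relaxing particle that arrives at the higher end of a bond descends it with probability at least $1/2$. A BD event at $x$ increases $Z_x$ by at most $(e^\kappa-1)Z_x$, plus $Z^\downarrow(e^{\kappa|z|}-1)$ for each higher neighbor. Therefore
$$\mathcal LS_\kappa\le\xi(e^\kappa-1)S_\kappa+\xi\Big[p-\tfrac12(1-p)(e^\kappa-1)\Big]\sum_b\Gamma_b .$$
The bracket vanishes for $e^\kappa=(1+p)/(1-p)$, and then $\kappa\ge2p$. Jensen's inequality turns this into an upper bound on the velocity. For the lower bound, a BD event adds at least $\max(1,h_{x+1}-h_x,h_{x-1}-h_x)$, whose spatial mean is at least $\max(1,|m|)$. So every limit point $v(m)$ of the mean height divided by time obeys

$$
1+p\,(|m|-1)_+\le v(m)\le\frac1{1-p}\Big(\frac{1+p}{1-p}\Big)^{|m|},\tag{21}
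$$

for all $L$ and $p$. In particular, uniformly in $L$,
$$(|m|-2)\,p-O(p^2)\le v(m)-v(0)\le(1+2|m|)\,p+O(p^2).$$
For these rules, too, the slope-dependent part of the velocity is of order $p$ when $|m|>2$.

Finally, we state what has not been proved. Equation (19) holds at each fixed slope. Reading it as $\lambda=p\nu$ uses the customary expansion $j\simeq\nu m$, and we have established neither that expansion nor convergence of the fluctuations to Eq. (1). The transition is proved on expanders and for $d\to\infty$, but not on a lattice of fixed dimension. For the two-neighbor rules our argument gives neither the amplitude nor the linear law at slopes $|m|\le2$.

In summary, ballistic sticking and surface relaxation with one inspected neighbor cancel exactly in the mean evolution of $\sum_xe^{\theta h_x}$. This gives the growth velocity in closed form, with an error $O(p^{d+1})$ in dimension $d$ and with a transition at $p_c\approx0.349$ in high dimension. It also proves that the nonlinearity is linear in $p$, as predicted in Ref. [12] for the two-neighbor rules, and identifies its amplitude with the downhill current of the relaxation process.

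---

[1] A.-L. Barabási and H. E. Stanley, *Fractal Concepts in Surface Growth* (Cambridge Univ. Press, 1995).

[2] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] J. Krug and H. Spohn, Phys. Rev. Lett. **64**, 2332 (1990).

[4] J. Krug, M. Plischke and M. Siegert, Phys. Rev. Lett. **70**, 3271 (1993).

[5] J. Krug and P. Meakin, J. Phys. A **23**, L987 (1990).

[6] Y. P. Pellegrini and R. Jullien, Phys. Rev. Lett. **64**, 1745 (1990); Phys. Rev. A **43**, 920 (1991).

[7] F. Family, J. Phys. A **19**, L441 (1986).

[8] A. Chame and F. D. A. Aarão Reis, Phys. Rev. E **66**, 051104 (2002).

[9] D. Muraca, L. A. Braunstein and R. C. Buceta, Phys. Rev. E **69**, 065103(R) (2004).

[10] L. A. Braunstein and C.-H. Lam, Phys. Rev. E **72**, 026128 (2005).

[11] T. J. Oliveira, K. Dechoum, J. A. Redinz and F. D. A. Aarão Reis, Phys. Rev. E **74**, 011604 (2006).

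[12] F. A. Silveira and F. D. A. Aarão Reis, Phys. Rev. E **85**, 011601 (2012); arXiv:1302.0519.

[13] J. Gärtner, Stoch. Proc. Appl. **27**, 233 (1988).

[14] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988); E. Bolthausen, Commun. Math. Phys. **123**, 529 (1989).

[15] Y. Peres, K. Talwar and U. Wieder, Random Struct. Algorithms **47**, 760 (2015).

[16] J. An, C. Henderson and L. Ryzhik, arXiv:2108.07861.

[17] M. Jonckheere and S. Shneer, arXiv:2604.16956.

[18] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[19] J. M. Hammersley, Ann. Probab. **2**, 652 (1974); J. F. C. Kingman, Ann. Probab. **3**, 790 (1975); J. D. Biggins, Adv. Appl. Probab. **8**, 446 (1976).

[20] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[21] O. Okechukwu, arXiv:2609.38726, and references therein.
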